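\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\E}{\mathbf{E}}
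\DeclareMathOperator*{\pr}{\mathbf{Pr}}
\DeclareMathOperator{\tr}{tr}

\title{Streaming Robust Mean Estimation\\ via a Random Walk in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit outlier-robust mean estimation from a stream of $d$-dimensional samples. Diakonikolas, Kane, Pensia, and Pittas showed that, for every stable distribution, the problem can be solved in one pass with memory nearly linear in $d$. We give a short, elementary proof of their theorem in its full generality, using a new algorithm. Our filter is described by a single $3\times d$ matrix, and each round adds a random rank-one term to it. The image of any fixed point under this matrix performs a random walk in $\R^3$, and the filter succeeds because such walks are transient. The proof needs no matrix concentration, trace inequalities, Johnson--Lindenstrauss lemma, or covering argument. It also removes the logarithmic factors from the memory bound: at constant success probability, the algorithm stores $O(d)$ numbers and spends $O(d)$ time per sample.
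\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns estimating the mean of a high-dimensional distribution when a small constant fraction of the data is arbitrary. Polynomial-time estimators for this task go back to \cite{DKK+16,LRV16}; see \cite{DK19} for a survey. Most such estimators keep all the samples, and so need memory at least quadratic in the dimension $d$. Diakonikolas, Kane, Pensia, and Pittas \cite{DKPP22} proved that one pass and nearly linear memory suffice.

Without a memory constraint, the problem has short solutions. The streaming proof is much longer. It first develops a filter that converges in poly-logarithmically many rounds, and then shows that each step of this filter tolerates both sampling and sketching errors. This leads us to ask:
\begin{center}
\emph{Can robust mean estimation in a stream be made\\ about as simple as it is with unlimited memory?}
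\end{center}

\subsection{Our Results}\label{sec:results}

We answer this question with a new proof of the main theorem of \cite{DKPP22}. We work in the same two models.

\begin{definition}[Single-Pass Streaming Model]
The algorithm receives its samples one by one, in the order in which they are drawn, and cannot return to an earlier sample. Its memory is the number of real numbers it stores. Operations on reals take unit time.
\end{definition}

\begin{definition}[TV-contamination]
A distribution $P$ is an $\eps$-corruption of $D$ if the total variation distance $\dtv(P,D)$ is at most $\eps$. The adversary may choose any such $P$, and the stream consists of independent samples from $P$.
\end{definition}

For the two standard families of inliers, the result is as follows. Theorem~\ref{thm:main} covers all stable distributions and all failure probabilities.

\begin{theorem}[Streaming Robust Mean Estimation]\label{thm:intro}
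Let $0<\eps\le 1/100$, and let $P$ be an $\eps$-corruption of a distribution $D$ on $\R^d$ with mean $\mu_D$. In each case below, a single-pass algorithm with $n$ samples, $O(nd)$ time and $O(d)$ memory outputs a vector $\widehat\mu$ that meets the stated bound with probability at least $9/10$.
\begin{enumerate}
\item If $D$ has covariance at most $\bI_d$, then $n=O\big((d^2/\eps)\log^2(2d)\big)$ and $\|\widehat\mu-\mu_D\|_2=O(\sqrt\eps)$.
\item If $D$ is subgaussian with covariance $\bI_d$, then $n=O\big((d^2/\eps^2)\log^2(2d)\big)$ and $\|\widehat\mu-\mu_D\|_2=O(\eps\sqrt{\log(1/\eps)})$.
\end{enumerate}
\end{theorem}

This implies \cite[Theorem 1.3]{DKPP22}, whose memory bound is $d\,\polylog(d/\eps)$. The bound $O(d)$ matches the size of the output. We prove every lemma that we use, relying only on textbook facts such as the inequalities of Markov and Hoeffding.

\subsection{Overview of Techniques}\label{sec:overview}

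Suppose for this overview that the inliers have covariance at most $\bI_d$, so that most of them lie within $R=\sqrt{d/\eps}$ of their mean. As usual, it is enough to discard an $O(\eps)$ fraction of $P$ so that the rest has bounded covariance. We filter differences $y=x-x'$ of two samples, which makes centering unnecessary, and we ignore differences longer than $4R$.

A basic filter repeatedly finds a direction $u_t$ of large variance and penalizes $y$ according to $(u_t^Ty)^2$. It may need on the order of $d$ rounds, and there is no room to store that many directions. The solution of \cite{DKPP22} is to reduce the number of rounds. We keep the many rounds, and store only the sum
\[
\bV_t=\sum_{s<t}g_su_s^T\in\R^{3\times d},
\]
where $g_s$ is a uniformly random unit vector in $\R^3$, drawn after $u_s$ is chosen. In round $t$, the filter accepts $y$ if $\|\bV_ty\|_2\le 4R$. A point rejected in one round may be accepted in a later one. The analysis consists of two observations.

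\paragraph{Inliers are accepted.} We have $\E\|\bV_t\|_F^2=t$. Hence, during the first $T\approx\eps R^2$ rounds, the filter typically rejects only an $O(\eps)$ fraction of the inliers, whichever directions were chosen.

\paragraph{Outliers contribute little variance.} For fixed $y$, the sequence $\bV_ty$ is a random walk in $\R^3$ with steps of length $|u_t^Ty|$. The contribution of $y$ to the variance along $u_t$ is the squared step length if the walk is in the ball of radius $4R$, and zero otherwise. By transience, these contributions have expected sum $O(R^2)$, \emph{no matter how many rounds there are}. The outliers have mass $O(\eps)$, so in a random one of the $T$ rounds they contribute $O(\eps R^2/T)=O(1)$.

\medskip
Since $u_t$ is nearly the direction of largest variance, the filtered covariance is bounded in a random round. The algorithm therefore stops at a random time, and it never tests a stopping condition. We do not need $\|\bV_ty\|_2^2$ to approximate $\sum_{s<t}(u_s^Ty)^2$. We prove a bound in expectation for one $y$ and integrate it, so no uniformity over $y$ is required.

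\subsection{Prior and Related Work}\label{sec:related}

The closest work is \cite{DKPP22}, which builds on the fast filters of \cite{DHL19,DKK+22}. Its proof tracks the trace of a power of the shifted covariance matrix. It approximates that power by matrix concentration, and it justifies a Johnson--Lindenstrauss sketch of the scores by a cover obtained from a VC-dimension bound. An approximate binary search ensures that each round removes more outliers than inliers. None of these steps occurs here. The streaming algorithm for robust PCA in \cite{DKPP23a} has lighter filters, each given by one vector and a random threshold, but it still needs a trace potential and the comparison of removed outliers with removed inliers. The streaming estimator sketched in \cite[Appendix C]{DKPP23b} uses the techniques of \cite{DKPP22}. We are not aware of another proof of the theorem, or of an earlier algorithm attaining its guarantees with $O(d)$ memory.

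Several of our ingredients are known. Filtering, stability and the certificate lemma come from \cite{DKK+16,DK19}, and the statements in Section~\ref{sec:stability} are standard. Differences of samples are also used in \cite{DKPP22}. Bounding the top eigenvalue on average over many rounds is the idea behind the regret analyses of \cite{HLZ20,ZJS22}; see \cite{ORT26} for a recent treatment. Those algorithms store the dataset and a weight for each point. Storing a random linear combination is the sketching idea of \cite{AMS99}. Transience in three dimensions is due to P\'olya \cite{Pol21}, and its proof by the Newtonian potential is classical.

We find directions by the power method with a fresh batch at each step \cite{MCJ13,HP14}, a device also used in \cite{DKPP22}. Our analysis of it adapts the analyses of Oja's algorithm by Jain et al.\ \cite{JJK+16} and by Allen-Zhu and Li \cite{AL17}. The latter paper also compresses matrix multiplicative weights to dimension three, using that an inverse chi-squared variable with three degrees of freedom has finite mean. We amplify the success probability as in \cite{NY83,HS16}. Our contribution is the random walk filter and its analysis by transience.

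\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and collects the consequences of stability. Section~\ref{sec:main} states the general theorem, describes the algorithm, and proves its guarantees. Appendix~\ref{app:stability} contains the proofs of two standard statements about stability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Facts}

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. The unit sphere of $\R^3$ is $\mathcal S^2$. A distribution $Q$ has mean $\mu_Q$ and covariance $\bS_Q$, so that $\bS_Q=\frac12\E[(X-X')(X-X')^T]$ for independent $X,X'\sim Q$. Logarithms are natural, and $O(\cdot)$ hides only absolute constants, which we do not optimize.

\begin{fact}\label{fact:tv}
If $\dtv(Q,D)\le a$, then $Q=(1-h)D+B$ for a function $h:\R^d\to[0,1]$ and a nonnegative measure $B$ with $B(\R^d)=\E_D[h]\le a$.
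\end{fact}

Indeed, one takes $(1-h)D$ to be the measure $\min(Q,D)$, whose mass is $1-\dtv(Q,D)$.

\subsection{Stability Condition and Its Consequences}\label{sec:stability}

The following is \cite[Definition 2.8]{DKPP22}, written one direction at a time.

\begin{definition}[$(\eps,\delta)$-stable distribution]\label{def:stable}
Let $0<\eps<1/2$ and $\delta\ge\eps$. We call $D$ $(\eps,\delta)$-stable with respect to $\mu\in\R^d$ if, for all $w:\R^d\to[0,1]$ with $\E_D[w]\ge1-\eps$ and all unit vectors $v$, the projection $\xi(x)=v^T(x-\mu)$ satisfies
\[
\left|\frac{\E_D[w\xi]}{\E_D[w]}\right|\le\delta
\qquad\text{and}\qquad
\left|\frac{\E_D[w\xi^2]}{\E_D[w]}-1\right|\le\frac{\delta^2}{\eps}.
\]
\end{definition}

From now on, $\eps\le1/100$, the distribution $D$ is $(\eps,\delta)$-stable with respect to $\mu$, and $R>0$ satisfies $\pr_{X\sim D}[\|X-\mu\|_2>R]\le\eps$. We set
\[
\gamma:=\delta^2/\eps,\qquad\text{so that }\gamma\ge\eps .
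\]
The families of Theorem~\ref{thm:intro} fit this setting, as we verify in Appendix~\ref{app:stability}.

\begin{fact}\label{fact:examples}
Let $\mu=\mu_D$. If $\bS_D\preceq\bI_d$, one may take $\delta=2\sqrt\eps$ and $R^2=d/\eps$. If $D$ is subgaussian with $\bS_D=\bI_d$, one may take $\delta=\Theta(\eps\sqrt{\log(1/\eps)})$ and $R^2=\Theta(d\log(1/\eps))$.
\end{fact}

A small part of a stable distribution carries little variance.

\begin{lemma}\label{lem:small}
Let $\kappa\ge1$, and let $h:\R^d\to[0,1]$ satisfy $\E_D[h]\le\kappa\eps$. Then for all $v\in\R^d$,
\[
\E_{X\sim D}\big[h(X)(v^T(X-\mu))^2\big]\le3\kappa\gamma\|v\|_2^2 .
\]
\end{lemma}
\begin{proof}
By rescaling $h$ and $v$, assume $\kappa=1$ and $\|v\|_2=1$. Let $a=\E_D[h]\le\eps$. Stability with $w=1$ and with $w=1-h$ bounds the left side by $(1+\gamma)-(1-a)(1-\gamma)\le2\gamma+a\le3\gamma$.
\end{proof}

\begin{corollary}\label{cor:tail}
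If $\bV\in\R^{3\times d}$ satisfies $3\gamma\|\bV\|_F^2\le\eps R^2$, then $\pr_{X\sim D}[\|\bV(X-\mu)\|_2>R]\le\eps$.
\end{corollary}
\begin{proof}
Suppose the event has probability $\kappa\eps$ with $\kappa>1$, and let $h$ be its indicator. Summing Lemma~\ref{lem:small} over the rows of $\bV$ gives
$\kappa\eps R^2<\E_D[h(X)\|\bV(X-\mu)\|_2^2]\le3\kappa\gamma\|\bV\|_F^2$, a contradiction.
\end{proof}

Finally, a bound on the covariance certifies the mean. The short proof is in Appendix~\ref{app:stability}.

\begin{lemma}[Certificate Lemma]\label{lem:cert}
If $\dtv(Q,D)\le4\eps$ and $\|\bS_Q\|_2\le1+\lambda$ with $\lambda\ge0$, then $\|\mu_Q-\mu\|_2\le20\delta+3\sqrt{\eps\lambda}$.
\end{lemma}

\section{Streaming Algorithm Based on a Random Walk}\label{sec:main}

In this section we prove the general form of our result.

\begin{theorem}[Single-Pass Robust Mean Estimation under Stability]\label{thm:main}
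Let $0<\eps\le1/100$, $\delta\ge\eps$, $R>0$ and $0<\tau<1$. Suppose that $D$ is $(\eps,\delta)$-stable with respect to an unknown $\mu\in\R^d$, that $\pr_{X\sim D}[\|X-\mu\|_2>R]\le\eps$, and that $\dtv(P,D)\le\eps$. On input $\eps,\delta,R,\tau$, a single-pass algorithm that reads at most
\begin{equation}\label{eq:n}
n=O\left(\left(\frac{(1+\delta^2/\eps)d}{\delta^2}+\max\left(\frac{R^4\eps^2}{\delta^2},\frac{R^4\eps^4}{\delta^6}\right)\log^2(2d)\right)\log\frac2\tau\right)
\end{equation}
samples from $P$ finds $\widehat\mu$ such that $\|\widehat\mu-\mu\|_2=O(\delta)$ with probability at least $1-\tau$. It takes time $O(nd+d\log^2(2/\tau))$ and memory $O(d\log(2/\tau))$.
\end{theorem}

Theorem~\ref{thm:intro} follows by substituting Fact~\ref{fact:examples} into \eqref{eq:n}.

Theorem~\ref{thm:main} also implies the general result \cite[Theorem 4.2]{DKPP22}. That result assumes $(C\eps,\delta)$-stability for a large constant $C$, which implies $(\eps,\delta)$-stability. Up to factors of $\polylog(d,1/\eps,1/\tau,R)$, it allows time $nd$, memory $d$, and
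\[
n=R^2\max\left(d,\frac{\eps}{\delta^2},\frac{(1+\delta^2/\eps)d}{\delta^2R^2},\frac{\eps^2d}{\delta^4},\frac{R^2\eps^2}{\delta^2},\frac{R^2\eps^4}{\delta^6}\right)
\]
samples. The terms of \eqref{eq:n} are the third, fifth and sixth of these. Both algorithms use the value of $R$. If only the length of the stream is given, ours can use the largest $R$ for which that length suffices, since enlarging $R$ preserves the hypothesis.

\subsection{Setup and Algorithm Description}

For $\bV\in\R^{3\times d}$, define the norm $\|y\|_{\bV}:=\max(\|y\|_2,\|\bV y\|_2)$. For independent $X,X'\sim P$, the filtered difference and its second moment are
\[
Y_{\bV}:=\frac{X-X'}{\sqrt2}\,\Ind\{\|X-X'\|_{\bV}\le4R\},
\qquad
\bA(\bV):=\E[Y_{\bV}Y_{\bV}^T].
\]
Note that $\|Y_{\bV}\|_2^2\le8R^2$. One copy of $Y_{\bV}$ costs two samples and $O(d)$ time. The matrix $\bA(\bV)$ appears only in the analysis. Algorithm~\ref{alg:main} uses the parameters
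\[
T=\left\lceil\frac{\eps R^2}{300\gamma}\right\rceil,\quad
\alpha=\min\left(\gamma,\frac12\right),\quad
p=\left\lceil\frac{500\log(2d)}{\alpha}\right\rceil,\quad
m=\lceil4000pR^2\rceil,\quad
k=\left\lceil\frac{(1+\gamma)d}{\delta^2}\right\rceil .
\]
Every step uses fresh samples and fresh randomness.

\begin{algorithm}[ht]
\caption{Robust Mean Estimation with a Random Walk Filter}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\bV_0\gets\mathbf 0\in\R^{3\times d}$, and draw $t_*$ uniformly from $\{0,\dots,T-1\}$.
\For{$t=0,\dots,t_*-1$}
\State $u_t\gets\textsc{Power}(Y_{\bV_t},p,m)$.
\State $\bV_{t+1}\gets\bV_t+g_tu_t^T$, where $g_t$ is uniform on $\mathcal S^2$. \Comment{Overwrites $\bV_t$.}
\EndFor
\State Set $\bV\gets\bV_{t_*}$. Read a sample $X_0$, and let $K=\{x:\|x-X_0\|_{\bV}\le2R\}$.
\State Read $k$ samples and \textbf{return} the average of those in $K$ (or $X_0$ if there are none).
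\Statex
\Function{Power}{$Y,p,m$}
\State Draw $v_0\sim\mathcal N(0,\bI_d)$, and draw $J$ uniformly from $\{0,\dots,p-1\}$.
\For{$j=0,\dots,J-1$}
\State $v_{j+1}\gets\frac1m\sum_{i=1}^m(Y_i^Tv_j)Y_i$ for fresh copies $Y_i$ of $Y$. \Comment{A running sum.}
\EndFor
\State \textbf{return} $v_J/\|v_J\|_2$ (or a fixed unit vector if $v_J=0$).
\EndFunction
\end{algorithmic}
\end{algorithm}

The purpose of the main loop is to produce a matrix with the following two properties.

\begin{condition}[Deterministic Conditions on $\bV$]\label{cond}
With $C_1=2\cdot10^7$:
\begin{enumerate}
\item\label{it:norm} \emph{Frobenius norm}: $3\gamma\|\bV\|_F^2\le\eps R^2$.
\item\label{it:var} \emph{Filtered variance}: $\|\bA(\bV)\|_2\le1+C_1\gamma$.
\end{enumerate}
\end{condition}

\begin{lemma}\label{lem:cond}
The matrix $\bV$ of Algorithm~\ref{alg:main} satisfies Condition~\ref{cond} with probability at least $0.88$.
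\end{lemma}

We first deduce the theorem from this lemma, and then prove the lemma in Section~\ref{sec:establish}.

\subsection{Correctness of Algorithm~\ref{alg:main}: Proof of Theorem~\ref{thm:main}}

\paragraph{One run.}
Fix a matrix $\bV$ satisfying Condition~\ref{cond}, and let $K_0=\{x:\|x-\mu\|_{\bV}\le R\}$. The assumption on $R$ and Corollary~\ref{cor:tail} give $D(K_0)\ge1-2\eps$, so $P(K_0)\ge1-3\eps$. Thus $X_0\in K_0$ with probability at least $0.97$. Fix such an $X_0$. Then $K\supseteq K_0$ by the triangle inequality.

Let $Q$ be $P$ conditioned on $K$. Since $P(K)\ge1-3\eps$, we have $\dtv(Q,D)\le4\eps$. Any $x,x'\in K$ satisfy $\|x-x'\|_{\bV}\le4R$, and therefore
\[
P(K)^2\,\bS_Q=\frac12\E_{X,X'\sim P}\big[\Ind\{X,X'\in K\}(X-X')(X-X')^T\big]\preceq\bA(\bV).
\]
As $\eps\le\gamma$, this gives $\|\bS_Q\|_2\le(1+C_1\gamma)/(1-3\eps)^2=1+O(\gamma)$. By Lemma~\ref{lem:cert}, $\|\mu_Q-\mu\|_2=O(\delta)$.

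By Markov's inequality, at least half of the last $k$ samples lie in $K$ with probability at least $1-6\eps\ge0.94$. Conditioned on which samples these are, they are independent draws from $Q$, so
\[
\E\|\widehat\mu-\mu_Q\|_2^2\le\frac{2\tr(\bS_Q)}{k}=O\left(\frac{(1+\gamma)d}{k}\right)=O(\delta^2).
\]
Hence $\|\widehat\mu-\mu_Q\|_2=O(\delta)$ with conditional probability at least $0.99$. Together with Lemma~\ref{lem:cond}, the failure probabilities add up to $0.12+0.03+0.06+0.01<1/4$. So, for an absolute constant $C_2$, one run has error at most $C_2\delta$ with probability at least $3/4$.

\paragraph{Amplification.}
Perform $L=\lceil8\log(2/\tau)\rceil$ runs on consecutive parts of the stream. By Hoeffding's inequality, with probability at least $1-e^{-L/8}\ge1-\tau$, more than half of the outputs are \emph{accurate}, meaning within $C_2\delta$ of $\mu$. Around each output, take the smallest closed ball containing more than half of the outputs. Return the output whose ball is smallest. That ball has radius at most $2C_2\delta$ and contains an accurate output, so its center is within $3C_2\delta$ of $\mu$.

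\paragraph{Resources.}
If $T=1$, the main loop reads no samples. Otherwise $R^2\ge300\gamma/\eps\ge1$, so $m=O(pR^2)$, and the loop reads at most
\[
2(T-1)pm=O\left(\frac{\eps R^4\log^2(2d)}{\gamma\alpha^2}\right)
=O\left(\max\left(\frac{R^4\eps^2}{\delta^2},\frac{R^4\eps^4}{\delta^6}\right)\log^2(2d)\right)
\]
samples. The rest of a run reads $k+1=O((1+\gamma)d/\delta^2)$ samples. Multiplying by $L$ gives \eqref{eq:n}. A run stores a constant number of vectors and spends $O(d)$ time per sample. Storing and comparing the $L$ outputs takes $O(dL)$ memory and $O(dL^2)$ time. \qed

\subsection{Establishing Condition~\ref{cond}}\label{sec:establish}

We use two lemmas, one about random walks and one about the power method. Neither refers to stability or to outliers.

\subsubsection{Transience in Three Dimensions}

The next lemma is the reason that $\bV$ has three rows. It allows the step lengths to depend arbitrarily on the past.

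\begin{lemma}\label{lem:walk}
Let $r>0$, $z_0=0\in\R^3$ and $z_{t+1}=z_t+s_tg_t$, where $s_t\in[-r,r]$ is random, and $g_t$ is uniform on $\mathcal S^2$ and independent of $(z_t,s_t)$. Then for every $T$,
\[
\sum_{t<T}\E\big[s_t^2\,\Ind\{\|z_t\|_2\le r\}\big]\le12r^2 .
\]
\end{lemma}
\begin{proof}
By scaling, assume $r=1/2$. Let $g$ be uniform on $\mathcal S^2$. Its projection on any unit vector is uniform on $[-1,1]$. With $a=\|z\|_2$, this gives Newton's formula
\begin{equation}\label{eq:newton}
\E_g\frac1{\|z+sg\|_2}=\frac12\int_{-1}^1\frac{\mathrm d\theta}{\sqrt{a^2+s^2+2as\theta}}=\frac1{\max(a,|s|)}\le\frac1{\|z\|_2}.
\end{equation}
Define the potential $\phi(z):=\E_\zeta[1/\|z+\zeta\|_2]\ge0$, where $\zeta$ is uniform in the unit ball of $\R^3$. Conditioning on $\|\zeta\|_2$ and using \eqref{eq:newton}, we get
\[
\phi(z)=\int_0^1\frac{3s^2\dd s}{\max(\|z\|_2,s)}=\frac{3-\|z\|_2^2}{2}\qquad\text{whenever }\|z\|_2\le1 .
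\]
In particular, if $\|z\|_2\le1/2$ and $|s|\le1/2$, then $\E_g\phi(z+sg)=\phi(z)-s^2/2$. For arbitrary $z$ and $s$, applying \eqref{eq:newton} at the point $z+\zeta$ and averaging over $\zeta$ gives $\E_g\phi(z+sg)\le\phi(z)$. Therefore
\[
\E\big[s_t^2\,\Ind\{\|z_t\|_2\le1/2\}\big]\le2\E\phi(z_t)-2\E\phi(z_{t+1}).
\]
The sum over $t$ telescopes to at most $2\phi(0)=3=12r^2$.
\end{proof}

\subsubsection{Finding a Direction of Large Variance}

\begin{lemma}\label{lem:power}
Let $r>0$ and $0<\alpha<1$. Let $Y$ be a random vector with $\|Y\|_2\le r$, and let $\bA=\E[YY^T]$. If $p\ge500\log(2d)/\alpha$ and $m\|\bA\|_2\ge500pr^2$, then with probability at least $0.9$ the output $u$ of $\textsc{Power}(Y,p,m)$ satisfies $u^T\bA u\ge(1-\alpha)\|\bA\|_2$.
\end{lemma}
\begin{proof}
By scaling $Y$ and $r$, assume $\|\bA\|_2=1$. For the analysis, continue the iteration up to $v_p$, so that $J$ is independent of $(v_0,\dots,v_p)$. We have $v_{j+1}=\hA_jv_j$, where the $\hA_j$ are independent averages of $m$ copies of $YY^T$. Put $\rho=1+r^2/m$, so that $\rho^p\le e^{1/500}$. Then
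\begin{equation}\label{eq:second}
\E[\hA_j^2]=\Big(1-\frac1m\Big)\bA^2+\frac1m\E\big[\|Y\|_2^2\,YY^T\big]\preceq\rho\bA\preceq\rho\bI_d .
\end{equation}
Call an index $j<p$ \emph{bad} if $v_j^T\bA v_j<(1-\alpha)\|v_j\|_2^2$, and let $N$ be the number of bad indices. We show that bad indices shrink the iterate, while the last iterate is not small.

By \eqref{eq:second}, $\E[\|v_{j+1}\|_2^2\mid v_0,\dots,v_j]\le\rho\,v_j^T\bA v_j$. This is always at most $\rho\|v_j\|_2^2$, and it is at most $\rho e^{-\alpha}\|v_j\|_2^2$ when $j$ is bad. By induction, $\E[e^{\alpha N}\|v_p\|_2^2]\le\rho^pd\le2d$. Thus $e^{\alpha N}\|v_p\|_2^2\le100d$ except with probability $0.02$.

Next, let $\bM=\hA_{p-1}\cdots\hA_0$, and let $q$ be a unit vector with $\bA q=q$. Independence gives $\E[\bM q]=q$, and \eqref{eq:second} gives $\E\|\bM q\|_2^2\le\rho^p$. So $\E\|\bM q-q\|_2^2\le e^{1/500}-1\le1/400$, and hence $\|\bM\|_2\ge1/2$ except with probability $0.01$. Given $\bM$, the component $Z$ of $v_0$ along a top right singular vector of $\bM$ is a standard Gaussian, so $|Z|\ge1/50$ except with probability $0.02$. When both events hold, $\|v_p\|_2\ge\|\bM\|_2|Z|\ge1/100$.

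Therefore, with probability at least $0.95$, all the $v_j$ are nonzero and
\[
N\le\frac{\log(10^6d)}{\alpha}\le\frac{20\log(2d)}{\alpha}\le0.04\,p .
\]
In that case $J$ is bad with probability at most $0.04$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:cond}}

For the analysis, run the main loop for all $t=0,\dots,T-1$, and draw $t_*$ independently of this run. This defines $u_{t_*}$ and does not change the distribution of $\bV=\bV_{t_*}$.

\paragraph{Item~\ref{it:norm}.}
We have $\|\bV_{t+1}\|_F^2=\|\bV_t\|_F^2+2g_t^T\bV_tu_t+1$, and the middle term has mean zero. Hence $\E\|\bV\|_F^2\le T-1\le\eps R^2/(300\gamma)$. By Markov's inequality, Item~\ref{it:norm} fails with probability at most $0.01$.

\paragraph{Item~\ref{it:var}.}
The laws of $X-X'$ for independent $X,X'\sim P$ and for independent $X,X'\sim D$ are within $2\eps$ in total variation. By Fact~\ref{fact:tv}, the first is at most the second plus a fixed measure $B$ of mass at most $2\eps$. Stability gives $\bS_D\preceq\E_D[(X-\mu)(X-\mu)^T]\preceq(1+\gamma)\bI_d$. Therefore
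\begin{equation}\label{eq:split}
u_t^T\bA(\bV_t)u_t\le1+\gamma+b_t,
\qquad\text{where}\quad
b_t:=\frac12\int(u_t^Ty)^2\,\Ind\{\|y\|_{\bV_t}\le4R\}\dd B(y)\ge0 .
\end{equation}
Only points with $\|y\|_2\le4R$ contribute to $b_t$. For each such $y$,
\[
\bV_{t+1}y=\bV_ty+(u_t^Ty)\,g_t ,
\]
and $g_t$ is independent of $(\bV_t,u_t)$. So Lemma~\ref{lem:walk} applies with $z_t=\bV_ty$, $s_t=u_t^Ty$ and $r=4R$. Integrating its conclusion against $B$ yields
\[
\E[b_{t_*}]=\frac1T\sum_{t<T}\E[b_t]\le\frac1T\cdot\frac12\cdot2\eps\cdot12(4R)^2=\frac{192\,\eps R^2}{T}\le6\cdot10^4\,\gamma .
\]
Thus $b_{t_*}\le6\cdot10^6\,\gamma$ except with probability $0.01$.

Now condition on $t_*$ and $\bV$ only. If $\|\bA(\bV)\|_2\le1$, then Item~\ref{it:var} holds. Otherwise Lemma~\ref{lem:power} applies to $Y_{\bV}$ with $r^2=8R^2$. With \eqref{eq:split}, it shows that, except with probability $0.1$,
\[
\|\bA(\bV)\|_2\le\frac{1+\gamma+b_{t_*}}{1-\alpha}\le(1+2\alpha)(1+\gamma+b_{t_*})\le1+4\gamma+2b_{t_*},
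\]
where we used $\alpha=\min(\gamma,1/2)$. The right side is at most $1+C_1\gamma$ when $b_{t_*}\le6\cdot10^6\,\gamma$. By a union bound, Condition~\ref{cond} fails with probability at most $0.01+0.01+0.1=0.12$. \qed

\section{Discussion}

We have reproved the main theorem of \cite{DKPP22} with a filter that consists of three vectors. The new estimator can replace the original one wherever that theorem is used as a black box, as in the applications to covariance estimation and regression in \cite[Section 5]{DKPP22}.

That paper contains other results that we do not reprove. Its filter with few rounds also gives a nearly linear time batch algorithm and a multi-pass algorithm under strong contamination (Theorem 3.2 and Corollary 4.3 there). Our filter uses on the order of $d$ rounds in the settings of Theorem~\ref{thm:intro}, so it does not yield these. We also work in the real-number model in which the main theorem is stated, and do not revisit the separate analysis of finite precision.

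Our sample complexity is still quadratic in $d$. One factor of $d$ pays for finding a direction, and the other is the number of rounds. It would be interesting to know whether a walk with longer steps can attain $O(d)$ memory with a number of samples nearly linear in $d$.

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:stability}

\begin{proof}[Proof of Fact~\ref{fact:examples}]
Let $w$ and $\xi$ be as in Definition~\ref{def:stable}, and take all expectations under $D$. Since $\E[\xi]=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\E[w\xi]|=|\E[(1-w)\xi]|\le\sqrt{\eps\,\E[(1-w)\xi^2]} .
\end{equation}
If $\bS_D\preceq\bI_d$, then \eqref{eq:cs} is at most $\sqrt\eps$, and $\E[w\xi^2]/\E[w]\in[0,2]$. So $\delta=2\sqrt\eps$ is valid. The value $R^2=d/\eps$ is valid by Markov's inequality.

Now let $D$ be subgaussian with $\bS_D=\bI_d$, so that $\E[e^{c\xi^2}]\le2$ in every direction for an absolute constant $c>0$. With $s=\log(1/\eps)/c$,
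\[
\E[(1-w)\xi^2]\le\eps s+\int_s^\infty\pr[\xi^2>x]\dd x\le\eps s+\frac{2\eps}{c}=O(\eps\log(1/\eps)).
\]
Together with $\E[\xi^2]=1$ and \eqref{eq:cs}, this gives both stability bounds with $\delta=\Theta(\eps\sqrt{\log(1/\eps)})$. Finally, averaging over the coordinate directions and using convexity gives $\E[e^{c\|X-\mu\|_2^2/d}]\le2$. So $R^2=(d/c)\log(2/\eps)$ is valid by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Let $\Delta=\|\mu_Q-\mu\|_2$, and choose a unit vector $v$ such that $\xi(x)=v^T(x-\mu)$ has $\E_Q[\xi]=\Delta$. Write $Q=(1-h)D+B$ as in Fact~\ref{fact:tv}, with $B(\R^d)=\E_D[h]\le4\eps$. Lemma~\ref{lem:small} gives $\E_D[h\xi^2]\le12\gamma$, and stability gives $\E_D[\xi^2]\ge1-\gamma$. Hence
\[
\int\xi^2\dd B=\E_Q[\xi^2]-\E_D[\xi^2]+\E_D[h\xi^2]\le\Delta^2+\lambda+13\gamma .
\]
By stability and two applications of Cauchy--Schwarz,
\begin{align*}
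\Delta=\E_D[\xi]-\E_D[h\xi]+\int\xi\dd B
&\le\delta+\sqrt{48\eps\gamma}+\sqrt{4\eps(\Delta^2+\lambda+13\gamma)}\\
&\le16\delta+2\sqrt{\eps\lambda}+\Delta/5,
\end{align*}
where we used $\eps\gamma=\delta^2$ and $\eps\le1/100$. Rearranging gives $\Delta\le20\delta+3\sqrt{\eps\lambda}$.
\end{proof}

\end{document}
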